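\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\CB}{CB}
\newcommand{\Rcl}{R^{cl}}
\newcommand{\almost}{\subseteq^*}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\begin{abstract}
We give a short proof of Mermelstein's theorem that $\Rcl(\omega\cdot 2,3)=\omega^3\cdot 2$, assuming only the infinite Ramsey theorem.
\end{abstract}

\title{A short proof that $\Rcl(\omega\cdot 2,3)=\omega^3\cdot 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A \emph{closed copy} of an ordinal $\alpha$ is a set of ordinals which has order type $\alpha$ and is closed in its supremum. The relation
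\[
\beta\to_{cl}(\alpha,3)^2
\]
says that each colouring of the pairs from $\beta$ by $0$ and $1$ admits a $0$-homogeneous closed copy of $\alpha$ or a $1$-homogeneous triple. Regarding the pairs of colour $1$ as edges, it says that each triangle-free graph on $\beta$ has an independent closed copy of $\alpha$. The \emph{closed ordinal Ramsey number} $\Rcl(\alpha,3)$ is the least $\beta$ with this property.

Partition relations for ordinals go back to Erd\H{o}s and Rado \cite{ER}, and their topological versions were studied by Baumgartner \cite{Bau}. Caicedo and Hilton \cite{CH} began the systematic study of closed Ramsey numbers and obtained the first bounds on $\Rcl(\omega\cdot2,3)$.

Mermelstein \cite{Mer19} proved that $\Rcl(\omega\cdot2,3)=\omega^3\cdot2$. His upper bound rests on a canonization theorem for colourings of ordinals below $\omega^\omega$, which has since been applied to other closed Ramsey numbers \cite{Mer20,KS,DGKST}. His lower bound is a graph with about ten families of edges, most of them specified by inequalities between coefficients of Cantor normal forms. We know of no other earlier proof of either bound.

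Here we prove both bounds directly. The upper bound needs no canonization, and the lower bound needs no calculation with coefficients.

\subsection{Description of proof}
For the upper bound we examine just four sequences of vertices, each chosen so that every vertex is adjacent to almost all or to almost none of its terms. As in \cite{Mer19}, we try to place the limit point of the independent set at $\omega^3$. Given a sequence converging to $\omega^3$ and a sequence above it, either this attempt succeeds, or almost every term of one sequence is adjacent to almost all terms of the other (Lemma \ref{dichotomy}). Three applications of this dichotomy give a vertex whose neighbourhood contains a closed copy of $\omega\cdot 2$. The dichotomy is a form of the argument by which Erd\H{o}s and Rado \cite{ER} reduce partition relations for $\omega\cdot m$ to finite directed graphs; compare the ultrafilter argument of \cite[Section 6]{CH}.

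For the lower bound we split $\omega^3\cdot2$ into six layers and define, by a single table, an oriented graph whose triangles are all cyclic. We then enumerate the vertices in type $\omega$ and keep the arcs that point forward in the enumeration. This destroys every triangle, while each vertex loses only finitely many outgoing arcs. Up to harmless additions, the choice of which layers to join is Mermelstein's; the enumeration replaces all of his inequalities. Comparing an ordering with an enumeration is Sierpi\'nski's device \cite{Sie}, and its combination with oriented graphs is again due to Erd\H{o}s and Rado. Directed graphs on layers, and the fact that their cyclic triangles need not produce triangles in the colouring, also appear in \cite[Section 2.3]{DGKST}.

\section{Preliminaries}

Throughout, $\delta=\omega^3\cdot2$. By a \emph{copy} we mean a closed copy of $\omega\cdot2$, that is, a set
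\[
A\cup\{\sigma\}\cup B,\qquad\text{where $A,B$ have order type $\omega$ and }\sup A=\sigma<\min B.
\]

The \emph{rank} $\CB(x)$ of an ordinal $x>0$ is the last exponent in its Cantor normal form, and $\CB(0)=0$. If $\sigma$ is a limit ordinal, then all sufficiently large $x<\sigma$ satisfy $\CB(x)<\CB(\sigma)$.

\begin{notation}
For a set of ordinals $X$, let
\[
X'=\{\sigma\in X : \sigma=\sup(X\cap\sigma)>0\}
\]
be the set of limit points of $X$ \emph{that belong to $X$}. Write $X\almost Y$ when $X\setminus Y$ is finite; we then say that \emph{almost all} points of $X$ lie in $Y$. The set of neighbours of a vertex $x$ in a graph is $N(x)$.
\end{notation}

We use Ramsey's theorem \cite{Ram} in the form: every infinite set of vertices in a triangle-free graph has an infinite independent subset.

\section{Triangle-free graphs}\label{graphs}

In this section $G$ is a triangle-free graph on $\delta$ \textbf{with no independent copy}. Each $N(x)$ is independent, and our assumption can be restated as follows.

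\begin{observation}\label{thin}
If $X$ is independent and $\sigma\in X'$, then only finitely many points of $X$ lie above $\sigma$.
\end{observation}

\begin{lemma}\label{pigeonhole}
Let $\lambda\in\{\omega^3,\delta\}$ and let $X,Z$ be independent. Then
\begin{enumerate}
\item $(\lambda\setminus X)'$ is cofinal in $\lambda$;
\item $\lambda\setminus(X\cup Z)$ is cofinal in $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if $X\cap\lambda$ is bounded in $\lambda$. Otherwise $X'\cap\lambda=\emptyset$ by Observation \ref{thin}. Given $\alpha<\lambda$, let $\sigma=\alpha+\omega^2<\lambda$, and consider the intervals $I=(\beta,\sigma)$ with $\alpha\leq\beta<\sigma$. Each of them satisfies $\beta+\omega\in I'$, so none is contained in $X$. Hence if $\sigma\notin X$, then $\sigma\in(\lambda\setminus X)'$. If $\sigma\in X$, then one of the intervals misses $X$, because $\sigma\notin X'$, and so $\beta+\omega\in(\lambda\setminus X)'$. Either way $(\lambda\setminus X)'$ has a point above $\alpha$.

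(2) Otherwise $Z$ contains all sufficiently large points of $\lambda\setminus X$. By (1), $Z'$ then contains a cofinal subset of $\lambda$, contrary to Observation \ref{thin}.
\end{proof}

\begin{definition}
A \emph{ladder} is an independent set $A\subseteq\delta$ of order type $\omega$ such that, for every vertex $x$, either $A\almost N(x)$ or $A\cap N(x)$ is finite. For a ladder $A$, put
\[
N^*(A)=\{x<\delta : A\almost N(x)\}.
\]
\end{definition}

Any two vertices of $N^*(A)$ have a common neighbour, so $N^*(A)$ is independent.

\begin{lemma}\label{ladders}
Every nonempty $X\subseteq\delta$ with no largest element has a cofinal subset which is a ladder.
\end{lemma}

\begin{proof}
By Ramsey's theorem, $X$ has a cofinal independent subset $X_0$ of order type $\omega$. List the vertices as $v_0,v_1,\dots$, and let $X_{n+1}$ be an infinite one of the two sets $X_n\cap N(v_n)$ and $X_n\setminus N(v_n)$. Any $a_0<a_1<\cdots$ with $a_n\in X_n$ form the required ladder.
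\end{proof}

\begin{lemma}\label{dichotomy}
Let $A,B$ be ladders with $\tau=\sup A<\min B$, both disjoint from $N(\tau)$. Then $A\almost N^*(B)$ or $B\almost N^*(A)$.
\end{lemma}

\begin{proof}
Otherwise $A_0=A\setminus N^*(B)$ and $B_0=B\setminus N^*(A)$ are both infinite. Each point of $A_0$ has finitely many neighbours in $B_0$, and vice versa. We can therefore choose distinct points $a_0,b_0,a_1,b_1,\dots$, alternately from $A_0$ and $B_0$, none adjacent to an earlier one. Together with $\tau$ they form an independent copy, a contradiction.
\end{proof}

\section{Proof of the theorem}

\begin{prop}\label{upper}
$\Rcl(\omega\cdot2,3)\leq\omega^3\cdot2$.
\end{prop}

\begin{proof}
Suppose that $G$ is as in Section \ref{graphs}. Let $\tau=\omega^3$ and $Y=\delta\setminus N(\tau)$. All our ladders are supplied by Lemma \ref{ladders}.

By Lemma \ref{pigeonhole}(1) there is a ladder $B\subseteq Y'$ lying above $\tau$. By Lemma \ref{pigeonhole}(2) there is a ladder $A$ with supremum $\tau$ which misses both of the independent sets $N(\tau)$ and $N^*(B)$. Lemma \ref{dichotomy} now gives
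\[
B\almost N^*(A).
\]
Pick $\sigma_1<\sigma_2$ in $B\cap N^*(A)$. As these points are in $Y'$, there are ladders $C_1\subseteq Y\cap(\tau,\sigma_1)$ and $C_2\subseteq Y\cap(\sigma_1,\sigma_2)$ with $\sup C_i=\sigma_i$.

The independent set $N^*(A)$ contains $\sigma_i$ and infinitely many points of $B$ above $\sigma_i$. By Observation \ref{thin}, it cannot also contain almost all of $C_i$. So Lemma \ref{dichotomy} gives $A\almost N^*(C_i)$ for $i=1,2$. Since also $A\almost N(\sigma_1)$, there is a vertex
\[
a\in N^*(C_1)\cap N(\sigma_1)\cap N^*(C_2).
\]
The independent set $N(a)$ contains almost all of $C_1$, the point $\sigma_1$, and almost all of $C_2$. Thus it contains a copy, a contradiction.
\end{proof}

\begin{prop}\label{lower}
$\Rcl(\omega\cdot2,3)\geq\omega^3\cdot2$.
\end{prop}

\begin{proof}
Split the lower and upper halves of $\delta$ into \emph{layers}: for $j=0,1,2$ let
\[
L_j=\{x<\omega^3:\CB(x)=j\},\qquad
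U_j=\{x\in[\omega^3,\delta):\min(\CB(x),2)=j\}.
\]
In particular $U_2=\{\omega^3+\omega^2\cdot n:n<\omega\}$. Define an oriented graph on $\delta$ by the table below. Given $x<y$, with $x$ in layer $P$ and $y$ in layer $Q$, look at the entry $(P,Q)$ in row $P$ and column $Q$. There is an arc $x\to y$ if the entry is $\up$, an arc $y\to x$ if it is $\dn$, and no arc if it is blank.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c|c|}
    & L_0 & L_1 & L_2 & U_0 & U_1 & U_2\\ \hline
L_0 &     & \dn & \up & \dn & \up &    \\ \hline
L_1 &     &     & \dn &     & \dn &    \\ \hline
L_2 & \up &     &     &     &     & \dn\\ \hline
U_0 &     &     &     &     & \dn & \up\\ \hline
U_1 &     &     &     &     &     & \dn\\ \hline
U_2 &     &     &     & \up &     &    \\ \hline
\end{array}
\]
Fix any ordering $\prec$ of $\delta$ in type $\omega$, and let $G$ be the graph on $\delta$ with edge set
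\[
\bigl\{\{x,y\} : x\to y\text{ and }x\prec y\bigr\}.
\]

\medskip
\noindent\textbf{Claim 1.} There are no triangles in $G$.

\begin{proof}
In a triangle of $G$, the $\prec$-least vertex sends arcs to both of the others. So it is enough to show that three vertices pairwise joined by arcs always form a directed cycle.

No arc lies within a layer, and arcs between the two halves join only $L_j$ with $U_j$, or $L_0$ with $U_1$. Hence the three vertices can be named $x\in P$, $y\in Q$, $z\in R$, where $(P,Q,R)$ is one of
\[
(L_0,L_1,L_2),\quad (U_0,U_1,U_2),\quad (L_0,L_1,U_1),\quad (L_0,U_0,U_1).
\]
In all four cases $(Q,P)$ and $(R,Q)$ are blank, which forces $x<y<z$. In all four cases $(P,Q)$ and $(Q,R)$ are $\dn$, while $(P,R)$ is $\up$. Thus $z\to y\to x\to z$.
\end{proof}

\noindent\textbf{Claim 2.} No copy that is bounded in $\delta$ is independent in $G$.

\begin{proof}
Suppose that $A\cup\{\sigma\}\cup B$ is such a copy. Passing to infinite subsets of $A$ and $B$, we may assume $A\subseteq P$, $\sigma\in Q$ and $B\subseteq R$ for layers $P,Q,R$. Bounded subsets of $U_2$ are finite, so $R\neq U_2$.

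A vertex has finitely many $\prec$-predecessors, so if it sends arcs to all of an infinite set, then it has a neighbour in that set. Consequently,
\[
(P,Q)\text{ is not }\dn,\qquad (Q,R)\text{ is not }\up,\qquad (P,R)\text{ is blank}.
\]
Since $\sigma=\sup A$, either $P$ is a layer of smaller rank in the same half as $Q$, or $\sigma=\omega^3$ and $P$ is in the lower half. Discarding the entries $\dn$ leaves two cases.
\begin{itemize}
\item $Q=L_2$ and $P=L_0$. As $(P,R)$ is blank and $R\neq U_2$, we have $R=L_0$. But $(L_2,L_0)$ is $\up$.
\item $Q=U_2$ and $P\in\{L_0,L_1,U_0\}$. Here $R$ is in the upper half and $(U_2,U_0)$ is $\up$, so $R=U_1$. But then $(P,R)$ is not blank.
\end{itemize}
Both cases are impossible.
\end{proof}

Thus for each $\theta<\delta$ the restriction of $G$ to $\theta$ has neither a triangle nor an independent copy.
\end{proof}

\begin{corollary}[Mermelstein]
$\Rcl(\omega\cdot2,3)=\omega^3\cdot2$. \qed
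\end{corollary}

\end{document}
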